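\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\s}{\sigma}

\title{Secondary braid groups and chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baader and L\"onne attach a finitely presented group to each positive braid word. They show that it is determined by the braid and, given a half twist, by the conjugacy class of the braid. We give a short proof of their theorem.

When the word is written around a circle, the group has a presentation by chords. Invariance under cyclic permutation is then evident, and invariance under the braid relation comes down to one pair of nested chords.
\end{abstract}

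\maketitle

\section{Introduction}

This note gives a simple proof that secondary braid groups are well defined. These groups were introduced by Baader and L\"onne~\cite{BL}, who read off a presentation $G(w)=\langle S_w\,|\,R_w\rangle$ from the linking graph~\cite{BLL} of a positive braid word~$w$. We begin with their theorem and recall the definition afterwards.

\begin{theorem}[Baader--L\"onne]\label{main}
Let $v,w$ be positive words in $\s_1,\dots,\s_{n-1}$, representing braids $\alpha,\beta\in B_n$. Then $G(v)\cong G(w)$ in each of the following cases:
\begin{enumerate}
\item $\alpha=\beta$;
\item the closures of $\alpha$ and $\beta$ are braid isotopic, and each of $\alpha,\beta$ contains the half twist
$\Delta=(\s_1\cdots\s_{n-1})(\s_1\cdots\s_{n-2})\cdots(\s_1\s_2)\s_1$.
\end{enumerate}
\end{theorem}

Here $\alpha$ \emph{contains} $\Delta$ if $\alpha=\alpha_1\Delta\alpha_2$ with $\alpha_1,\alpha_2$ positive. The closures are braid isotopic exactly when $\alpha$ and $\beta$ are conjugate in $B_n$, see \cite[Theorem~2.1]{KT}.

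\medskip

The proof in \cite{BL} follows the presentation through two moves, the elementary conjugation $\omega\s_i\to\s_i\omega$ and the braid relation. For each move, the relations are checked by word calculations, first within a column and then for each possible position of a brick in a neighbouring column. There are four such positions for the first move and three for the second. Summit sets, cycling and an observation of Orevkov then give~(2). Calculations of a similar kind establish the mutation invariance of the quiver braid groups of Grant--Marsh~\cite{GM} and Qiu--Zhou~\cite{QZ}. Ferretti~\cite{F} realizes both moves by isotopies of the fibre surface, but this proves invariance only for a quotient of $G(w)$, the monodromy group.

We keep the reduction to the two moves and change the presentation. The generators of $G(w)$ correspond to consecutive occurrences of a letter. We take a generator for \emph{any} two occurrences of a letter, as Birman, Ko and Lee~\cite{BKL} take one for any two strands. The resulting relations see only the cyclic order of the letters, so nothing is left to check for the first move. For the second, we map the small presentation of one word to the large presentation of the other, where the required relations can be read off.

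This presentation and its use are the contribution of the note. The substitutions that come out of it are essentially those of \cite{BL}, and the circle is suggested by the isotopy in \cite{F} that slides a band around the back of the braid. The three lemmas below are known; we credit them as they come and include their proofs. Beyond these we need only basic properties of positive braids, listed in Section~6.

Section~2 illustrates the idea and Section~3 rewrites the cycle relation. The two moves are treated in Sections~4 and~5, and Section~6 deduces the theorem.

\medskip

We turn to the definitions. Number the positions of $w$ from left to right, and give a position the \emph{colour}~$i$ if it carries the letter $\s_i$. Colours $i,j$ are \emph{adjacent} if $|i-j|=1$ and \emph{distant} if $|i-j|\geq2$. A \emph{chord} $pq$ is a pair of distinct positions of the same colour. Two chords \emph{cross} if they have four distinct ends which alternate, and they are \emph{disjoint} if they neither cross nor share an end. A \emph{brick} is a chord with no position of its own colour between its ends. Two bricks are \emph{linked} if they share one end, or if they cross and have adjacent colours.

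The \emph{linking graph} has the bricks as vertices and the linked pairs as edges. It is drawn in the plane with the bricks of colour $i$ in the $i$-th column, ordered from bottom to top. The edges between two adjacent columns form a zigzag path, and each bounded region lies between two consecutive edges of such a path. Thus the bounded regions correspond to the pairs $(rs,pq)$, with $p<r<s<q$, such that
\begin{itemize}
\item $rs$ is a brick, and $pq$ is a chord of an adjacent colour but not a brick;
\item $p$ is the last position of its colour before $r$, and $q$ the first after $s$.
\end{itemize}
We call such a pair a \emph{region}. Its boundary consists of $t_0=rs$ and the bricks $t_1,\dots,t_m$ into which $pq$ is divided, from bottom to top. Two of these are linked only if they are neighbours on the boundary. The signs of the regions in \cite{BL} serve to select the cyclic order $t_0,t_1,\dots,t_m$.

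We say that two group elements $g,h$ \emph{braid} if $ghg=hgh$.

\begin{definition}[\cite{BL}]
The \emph{secondary braid group} $G(w)$ is generated by the bricks of $w$. Linked bricks braid, unlinked bricks commute, and each region imposes the \emph{cycle relation}
\[
(t_m\cdots t_1)\,t_0\,(t_m\cdots t_2)=(t_{m-1}\cdots t_1)\,t_0\,(t_m\cdots t_1),
\]
together with its index shifts modulo $m+1$.
\end{definition}

\begin{definition}
The \emph{chord group} $C(w)$ has a generator $[p,q]=[q,p]$ for each chord $pq$, and the following relations.
\begin{enumerate}
\item[(T)] $[q,r][p,q]=[p,r][q,r]=[p,q][p,r]$ for $p<q<r$ of one colour.
\item[(C)] Two chords commute if they are disjoint or have distant colours.
\item[(B)] Two chords braid if they cross and have adjacent colours.
\end{enumerate}
\end{definition}

The triangle relation (T) is unchanged by a cyclic permutation of $p,q,r$. It can be written as
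\begin{equation}\label{split}
[p,r]=[q,r]\,[p,q]\,[q,r]^{-1}=[p,q]^{-1}\,[q,r]\,[p,q].
\end{equation}
The second equality says that $[p,q]$ and $[q,r]$ braid. By cyclic symmetry, any two chords with one common end braid.

\section{Examples}

The following examples are not used in the proof. For $w=\s_1^m$, the groups $G(w)$ and $C(w)$ are the braid group $B_m$, in the presentations of Artin and of Birman--Ko--Lee.

The word $\s_1\s_2\s_1\s_1\s_2\s_1$, studied in \cite[Section~2]{BL}, has the bricks $13$, $34$, $46$, $25$, which form a square in the linking graph. Its cycle relation will turn out to say that the disjoint chords $25$ and $16$ commute. Now write the word around a circle and start reading at position~$6$. We obtain $\s_1\s_1\s_2\s_1\s_1\s_2$, whose bricks $61$, $13$, $34$, $25$ form a tree of type~$D_4$. The cycle relation has become an ordinary commutation of two bricks, while the chords have stayed the same.

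\section{Band words and the cycle relation}

Call elements $t_1,\dots,t_m$ of a group a \emph{chain} if consecutive ones braid and all other pairs commute. For $1\leq p\leq q\leq m+1$ put $D_{p,q}=t_{q-1}\cdots t_p$, so that $D_{p,p}=1$. For $p<q$ define the \emph{band word}
\[
A_{p,q}=D_{p+1,q}\;t_p\;D_{p+1,q}^{-1}=D_{p,q}\,D_{p+1,q}^{-1}.
\]
The next lemma collects standard identities, compare \cite[Proposition~2.1]{BKL}.

\begin{lemma}\label{band}
For every chain:
\begin{enumerate}
\item[(i)] $A_{p,q}=D_{p,q-1}^{-1}\,D_{p,q}$;
\item[(ii)] $A_{p,q}$ commutes with $t_k$ for $p<k<q-1$;
\item[(iii)] $A_{p,r}=A_{q,r}A_{p,q}A_{q,r}^{-1}=A_{p,q}^{-1}A_{q,r}A_{p,q}$ for $p<q<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain relations give $D_{p,q}\,t_k=t_{k-1}D_{p,q}$ for $p<k<q$. This yields $D_{p,q}D_{p+1,q}=D_{p,q-1}D_{p,q}$, which is (i). It also yields (ii), since conjugation by $D_{p+1,q}^{-1}$ takes $t_k$ to $t_{k+1}$ and conjugation by $D_{p,q}$ takes it back. By the definition and by~(i), respectively,
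\[
A_{p,r}=D_{q,r}A_{p,q}D_{q,r}^{-1},\qquad A_{p,r}=D_{p,q}^{-1}A_{q,r}D_{p,q}.
\]
Substitute $D_{q,r}=A_{q,r}D_{q+1,r}$ and $D_{p,q}=D_{p,q-1}A_{p,q}$. Since $D_{q+1,r}$ commutes with $A_{p,q}$, and $D_{p,q-1}$ with $A_{q,r}$, we obtain (iii).
\end{proof}

The bricks of each colour form a chain in $G(w)$. Hence every chord $pq$ has a band word in the bricks into which it is divided. We denote this word by $[p,q]$ as well. The following reformulation of the cycle relation is from \cite{BL}, and its independence of the shift is from \cite[Lemma~2.4]{GM}.

\begin{lemma}\label{cycle}
Given the braid and commutation relations between bricks, each cycle relation of a region $(rs,pq)$ is equivalent to the statement that $[r,s]$ commutes with $[p,q]$.
\end{lemma}

\begin{proof}
In terms of the chain $t_1,\dots,t_m$, the unshifted relation reads
\[
D_{1,m}^{-1}D_{1,m+1}\;t_0=t_0\;D_{1,m+1}D_{2,m+1}^{-1}.
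\]
So it says that $t_0=[r,s]$ commutes with $A_{1,m+1}=[p,q]$. Put $Y=A_{2,m+1}$, so that $A_{1,m+1}=t_1^{-1}Yt_1$. Then the relation says that $Y$ commutes with $t_1t_0t_1^{-1}=t_0^{-1}t_1t_0$, or equivalently that $t_1$ commutes with $t_0Yt_0^{-1}$. The latter is the longest band word of the chain $t_2,\dots,t_m,t_0$, so this is the relation shifted by one. Repeating the argument gives all shifts.
\end{proof}

\section{Elementary conjugation invariance}

\begin{proposition}\label{chords}
Sending each brick to itself defines an isomorphism $G(w)\to C(w)$, which takes the band word $[p,q]$ to the generator $[p,q]$.
\end{proposition}

\begin{proof}
In $C(w)$, every chord equals its band word, by \eqref{split} and induction. Linked bricks braid by (T) or (B), and unlinked bricks commute by (C). By Lemma~\ref{cycle}, the cycle relations also follow from (C). So the homomorphism exists. To obtain its inverse, we show that the band words satisfy (T), (C) and (B) in $G(w)$. Relation (T), in the form \eqref{split}, is Lemma~\ref{band}(iii).

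\smallskip
(C) This is clear for distant colours, so let $pq$ and $rs$ be disjoint chords of equal or adjacent colours, with $p<q$ and $r<s$. Name them so that neither $p$ nor $q$ lies between $r$ and $s$. Then every brick in the word $[r,s]$ is disjoint from $pq$, so we may assume that $rs$ is a brick. Unless $p<r<s<q$, it commutes with every brick in $[p,q]$.

Suppose that $p<r<s<q$. For equal colours, Lemma~\ref{band}(ii) applies. For adjacent colours, let $p'$ be the last position of the colour of $pq$ before $r$, and $q'$ the first after $s$. Either $p'q'$ is a brick not linked with $rs$, or $(rs,p'q')$ is a region. In both cases $[r,s]$ commutes with $[p',q']$. It also commutes with the bricks of that colour between $p$ and $p'$ and between $q'$ and $q$. By \eqref{split}, $[p,q]$ is a word in these elements.

\smallskip
(B) Let $e,f$ be crossing chords of adjacent colours. We use induction on the sum of their lengths. If both are bricks, they are linked. Otherwise one of them, say $e$, is divided into two shorter chords by a position of its colour. Exactly one end of $f$ lies between the ends of $e$, so $f$ crosses one piece $e_1$ and is disjoint from the other piece $e_2$. By \eqref{split}, $e$ is the conjugate of $e_1$ by $e_2^{\pm1}$. Now $f$ braids with $e_1$ by induction and commutes with $e_2$ by (C). Hence $f$ braids with $e$.
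\end{proof}

From now on we identify $G(w)$ with $C(w)$. The relations (T), (C), (B) depend only on the colours and the cyclic order of the positions, which proves the following.

\begin{corollary}\label{rotate}
$G(w_1w_2)\cong G(w_2w_1)$ for all positive words $w_1,w_2$. \qed
\end{corollary}

\section{Braid relation invariance}

\begin{proposition}\label{move}
Let $w=\omega\s_i\s_j\s_i$ and $w'=\omega\s_j\s_i\s_j$, where $\omega$ is a positive word and $|i-j|=1$. Then $G(w)\cong G(w')$.
\end{proposition}

\begin{proof}
Let $a<b<c$ be the last three positions, and put $u=[a,c]$ in either group. The letters $x$ and $y$ will denote positions in $\omega$ of colours $i$ and $j$, respectively.

Deleting position $a$ from $w'$ leaves the word $\omega\s_i\s_j$. The chord relations of this word are among those of $w'$. So there is a homomorphism $\varphi\colon G(\omega\s_i\s_j)\to G(w')$ which fixes the chords within $\omega$ and satisfies
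\[
\varphi([x,a])=[x,b],\qquad \varphi([y,b])=[y,c].
\]
We extend it to $G(w)$ by $\varphi(u)=u$. The brick presentation of $G(w)$ arises from that of $G(\omega\s_i\s_j)$ by adding the generator $u$ and the three kinds of relations below. For the third, note that a new region $(rs,pq)$ must have $q=c$, and hence $s=b$.

\begin{enumerate}
\item \emph{$u$ commutes with the bricks within $\omega$.} This holds in $G(w')$ by (C).

\item \emph{$u$ braids with the bricks of the form $xa$ and $yb$.} Their images braid with $u$, since $xb$ crosses $ac$ and $yc$ shares an end with $ac$.

\item \emph{If $(yb,xc)$ is a region, then $[y,b]$ commutes with $[x,c]=u[x,a]u^{-1}$.} The images are $[y,c]=u[y,a]u^{-1}$ and $u[x,b]u^{-1}$. They commute because $x<y<a<b$, so that the chords $ya$ and $xb$ are disjoint.
\end{enumerate}

Thus $\varphi\colon G(w)\to G(w')$ is well defined. Exchanging $i$ and $j$ gives a homomorphism $\psi\colon G(w')\to G(w)$ which fixes $u$ and the chords within $\omega$, with $\psi([y,a])=[y,b]$ and $\psi([x,b])=[x,c]$. We find
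\[
\psi\varphi([x,a])=[x,c]=u[x,a]u^{-1},\qquad
\psi\varphi([y,b])=\psi(u[y,a]u^{-1})=u[y,b]u^{-1}.
\]
All other bricks are fixed by $\psi\varphi$ and commute with $u$. Hence $\psi\varphi$ is conjugation by $u$. By symmetry so is $\varphi\psi$, and $\varphi$ is an isomorphism.
\end{proof}

\section{Conclusion}

For braids $\xi,\eta$, write $\xi\preccurlyeq\eta$ if $\xi^{-1}\eta$ is positive. We use the following classical facts about the monoid $B_n^+$ of positive braids, see \cite{Gar} and \cite[Chapter~6]{KT}.

\begin{enumerate}
\item[(a)] Two positive words represent the same braid if and only if they are related by substitutions $\s_i\s_j\to\s_j\s_i$ for $|i-j|\geq2$ and $\s_i\s_j\s_i\to\s_j\s_i\s_j$ for $|i-j|=1$.
\item[(b)] Any $\xi,\eta\in B_n^+$ have a greatest lower bound $\xi\wedge\eta\in B_n^+$ for $\preccurlyeq$, and $\alpha\xi\wedge\alpha\eta=\alpha(\xi\wedge\eta)$ for $\alpha\in B_n^+$.
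\item[(c)] $\Delta B_n^+=B_n^+\Delta$, and $\Delta^2$ is central. Every braid $\xi$ satisfies $\Delta^{-k}\preccurlyeq\xi\preccurlyeq\Delta^k$ for all large $k$.
\end{enumerate}

The last lemma replaces the use of summit sets. It is the mechanism behind a result of Digne and Michel on cyclic conjugacy \cite[Section~3]{DM}.

\begin{lemma}\label{cyclic}
Let $\alpha,\beta,\xi$ be positive braids with $\alpha\xi=\xi\beta$ and $\xi\preccurlyeq\alpha^k$ for some $k\geq1$. Then $\beta$ is obtained from $\alpha$ by finitely many moves $\gamma\delta\to\delta\gamma$ with $\gamma,\delta$ positive.
\end{lemma}

\begin{proof}
We use induction on the length of $\xi$, the case $\xi=1$ being trivial. If $\xi\neq1$, there is a least $l\geq1$ with $\gamma=\xi\wedge\alpha^l\neq1$. Since $\xi\preccurlyeq\xi\beta=\alpha\xi$, we have
\[
\gamma\;\preccurlyeq\;\alpha\xi\wedge\alpha^l=\alpha(\xi\wedge\alpha^{l-1})=\alpha .
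\]
Write $\alpha=\gamma\delta$ and $\xi=\gamma\eta$. Then $(\delta\gamma)\eta=\eta\beta$ and $\eta\preccurlyeq\delta(\gamma\delta)^{k-1}\preccurlyeq(\delta\gamma)^k$, and $\eta$ is shorter than $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Exchanging two neighbouring letters of distant colours does not change the presentation. A braid relation can be moved to the end of the word by Corollary~\ref{rotate}, and there it preserves the group by Proposition~\ref{move}. The claim follows from~(a).

(2) Choose a braid $\xi$ with $\alpha\xi=\xi\beta$. After multiplying $\xi$ by a power of $\Delta^2$, we may assume that it is positive. Since $\alpha$ contains $\Delta$, fact (c) gives $\xi\preccurlyeq\Delta^k\preccurlyeq\alpha^k$ for large $k$. So Lemma~\ref{cyclic} applies, and each of its moves preserves the group, by part~(1) and Corollary~\ref{rotate}.
\end{proof}

The same argument proves (2) under a weaker hypothesis: it suffices that the positive braids $\alpha,\beta$ are conjugate and that some power of one of them contains $\Delta$.

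\end{document}
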